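# Spherical CR uniformization of all hyperbolic positive integral surgeries on the Whitehead link

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acosta obtained spherical CR uniformizations of the positive integral Dehn surgeries on one cusp of the Whitehead link complement. We fill both cusps. Except for five pairs $(n,m)$ with $4\le n\le m$, the even subgroup of the complex hyperbolic $(3,3,n;m)$ triangle group is discrete and uniformizes the surgery with coefficients $(n-3,m-3)$. The five exceptions are necessary, and they are exactly the non-hyperbolic surgeries. In particular, every hyperbolic integral surgery on the figure eight knot has a spherical CR uniformization.

## 0. Introduction

A spherical CR structure on a 3-manifold is a geometric structure modelled on the boundary of the complex hyperbolic plane $\mathbf H$, with group $\mathrm{PU}(2,1)$. A discrete group $\Gamma$ *uniformizes* $M$ if it acts freely on its set of discontinuity $\Omega_\Gamma\subset\partial\mathbf H$, with quotient $M$.

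Most known examples come from triangle groups [S1]. The $(3,3,n;m)$ triangle group is generated by three complex reflections of order two such that
$$S=I_3I_1,\qquad T=I_3I_2,\qquad U=S^{-1}T,\qquad A=ST$$
have rotation angles $2\pi/3$, $2\pi/3$, $2\pi/n$ and $2\pi/m$. The value $\infty$ stands for a unipotent element. These data determine the group up to holomorphic or anti-holomorphic conjugacy [Pr]. We write $\Gamma_{n,m}=\langle S,T\rangle$.

Let $W$ be the Whitehead link complement, with meridians $\mathfrak m_i$ and null-homologous longitudes $\mathfrak l_i$. Let $W(r_1,r_2)$ be its filling along the curves $\mathfrak l_i+r_i\mathfrak m_i$. In this article, $r_i=\infty$ means that the cusp is left unfilled. Signs are chosen so that $W(1,\infty)$ and $W(\infty,1)$ are the figure eight knot complement.

Deraux and Falbel [DF] showed that $\Gamma_{4,\infty}$ uniformizes the figure eight knot complement, and Parker and Will [PW] that $\Gamma_{\infty,\infty}$ uniformizes $W$. Parker, Wang and Xie [PWX] proved that $\Gamma_{n,\infty}$ is discrete. Acosta identified its manifold at infinity.

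**Theorem** (Acosta [A2]). *For $n\ge4$, the group $\Gamma_{n,\infty}$ uniformizes $W(n-3,\infty)$.*

Ma and Xie [MX2] recently proved an analogue for one cusp of the census manifold s782. Both families consist of cusped manifolds. Closed hyperbolic examples appear in [S2] and [MX1]. The surgery theorem of Schwartz [S3] gives further ones, without specifying the slopes, while that of [A1] does not give uniformizability. For finite $m$, Thompson [Th] showed that $\Gamma_{4,7}$ and $\Gamma_{5,5}$ are lattices. See [KPT] and [LP] for other results on discreteness.

This leaves two questions. Is $\Gamma_{n,m}$ always discrete? For which $(n,m)$ does it uniformize the expected surgery? We answer both. Since $\Gamma_{n,m}$ and $\Gamma_{m,n}$ are conjugate, we take $n\le m$.

**Theorem 1.** *Let $4\le n\le m\le\infty$, where $n$ and $m$ are integers or $\infty$. Suppose that*
$$(n,m)\notin\{(4,4),\ (4,5),\ (4,6),\ (4,7),\ (5,5)\}.$$
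*Then $\Gamma_{n,m}$ is discrete and uniformizes $W(n-3,m-3)$. It has the presentation*
$$\langle S,T\mid S^3,\ T^3,\ (S^{-1}T)^n,\ (ST)^m\rangle,$$
*where a relation with infinite exponent is omitted. If $m<\infty$, it is convex cocompact.*

The list cannot be shortened. For the first three pairs, the Gram matrix of the mirrors is definite or degenerate, so there is no non-elementary group. The last two are Thompson's lattices, for which $\Omega_\Gamma$ is empty.

By the classification of Martelli and Petronio [MP], the non-hyperbolic manifolds $W(r_1,r_2)$ with integers $1\le r_1\le r_2$ are exactly $W(1,1),\dots,W(1,4)$ and $W(2,2)$. These correspond to the same five pairs. Since the figure eight knot is amphichiral, we obtain:

**Corollary 2.** *Every hyperbolic manifold $W(r_1,r_2)$ with positive integers $r_1,r_2$ has a spherical CR uniformization. So does every hyperbolic integral surgery on the figure eight knot, including the Meyerhoff manifold.*

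We do not treat non-integral slopes or the loxodromic parameters of [A2].

We follow the plan of [A2]: deform the Parker–Will structure, and separate distant faces by angular sectors. The difficulty is that both $U$ and $A$ are now elliptic. We use a weighted Dirichlet decomposition for the orbits of both fixed points, in the spirit of [EP], so that its local combinatorics can be controlled uniformly in $n$ and $m$. The comparisons are made along a trivalent tree, as in Bowditch's study of Markoff maps [Bo].

**Outline of the article.** Part I describes the groups and gives coordinates. Part II states three conditions on the faces and deduces Theorem 1 from them. Part III proves the conditions.

# Part I. Geometric background

## 1. The groups and their tree

We allow real $n,m\in[4,\infty]$, and set
$$z=1+2\cos\tfrac{2\pi}n,\qquad w=1+2\cos\tfrac{2\pi}m,\qquad d=z+w-3,\qquad \delta=w-z.$$
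Assume $d>0$. Let $\rho=\frac{1-\delta}2+iy$, where $y>0$ and $4y^2=2d+9-\delta^2$. Then $|\rho|^2=z+1$ and $|1-\rho|^2=w+1$.

On $\mathbb C^3$, with coordinates $(s,t,\epsilon)$, let
$$N=N_0-2|\epsilon|^2,\qquad N_0=-(3-\delta)|s|^2-(3+\delta)|t|^2+4y\operatorname{Im}(s\bar t).$$
The form $-N$ has signature $(2,1)$, so $\mathbf H=\{N>0\}$ and $\overline{\mathbf H}=\{N\ge0\}$ in $\mathbb{CP}^2$. Consider the linear forms
$$o=s-t,\qquad o'=s+t,\qquad u_{1,2}=s\pm\epsilon,\qquad a_{1,2}=t\pm\epsilon,$$
$$u_3=(2-\rho)o-2s,\quad u_3'=(2-\bar\rho)o'-2s,\quad a_3=u_3-o,\quad a_3'=o'-u_3'.\tag{1}$$
Expanding gives
$$N=w|o|^2-|u_1|^2-|u_2|^2-|u_3|^2=z|o|^2-|a_1|^2-|a_2|^2-|a_3|^2,\tag{2}$$
and the same identities with $o',u_3',a_3'$.

Define $S$ and $T$, through their action on linear forms, as the cycles $(u_1,u_2,u_3)$ and $(u_1,u_2,u_3')$. Then $S$ fixes $o$ and acts as $(a_1,a_2,a_3)$, while $T$ fixes $o'$ and acts as $(a_2,a_1,a_3')$. By (2), both preserve $N$. The element $U$ fixes $u_1$, and $A$ fixes $a_2$. We will see in Section 2 that their traces are $z$ and $w$.

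Let $I_3$ be $\epsilon\mapsto-\epsilon$. Then $I_1=I_3S$ and $I_2=I_3T$ are complex reflections of order two, so $\langle S,T\rangle=\Gamma_{n,m}$.

The substitution
$$s\leftrightarrow t,\qquad z\leftrightarrow w,\qquad \rho\mapsto1-\rho\tag{3}$$
preserves $N$ and exchanges the forms $u$ with the forms $a$.

Let $G=\mathbb Z/3*\mathbb Z/3$ be the abstract group generated by $S$ and $T$, acting on its trivalent tree. We call the translates of the axis of $U$ the *$u$-axes*, and those of the axis of $A$ the *$a$-axes*. In a suitable planar drawing, $u$-axes always turn the same way and $a$-axes zigzag.

The forms (1) extend equivariantly to a labelling of all vertices and axes, and we use the same letter for an object and its form. The base edge joins $o$ to $o'$ and lies on $u_1,u_2,a_1,a_2$. The other axes through $o$ are $u_3,a_3$, and those through $o'$ are $u_3',a_3'$.

## 2. Coordinates around an axis

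**Notation.** For an axis $v$, let $(\alpha,\beta,\lambda,\nu)$ be $(z,w,\rho,n)$ if $v$ is a $u$-axis, and $(w,z,1-\rho,m)$ if it is an $a$-axis. Set
$$\theta=\pi/\nu,\qquad C=2\cos\theta=|\lambda|,\qquad p=3-\alpha=4\sin^2\theta,\qquad \omega=\alpha-1-\bar\lambda.$$
Note that $d=\beta-p$ and $|\omega|^2=2d+p(3-\beta)=2+(\alpha-1)(\beta-1)$.

Number the vertices of $v$ by $\mathbb Z$. The axes meeting $v$, its *neighbours*, are denoted $v_k$ with $k\in\frac12\mathbb Z$:

- For $k$ an integer, $v_k$ is of the other kind and meets $v$ along $[k-1,k+1]$.
- Otherwise, $v_k$ is of the same kind and meets $v$ along $[k-\frac12,k+\frac12]$.

We change the sign of the form $v_j$ for even $j$, which affects no modulus. For $v=u_1$, the forms $v_{-1},v_0,v_1,v_2$ are then $a_3,-a_1,a_2,-a_3'$, and $v_{-1/2},v_{1/2},v_{3/2}$ are $u_3,u_2,u_3'$. From (1) and (3), for all integers $j$,
$$v_{j-1}+v_{j+1}=-\lambda_jv_j-(1+\lambda_j)v,\qquad v_{j+1/2}=v+v_j+v_{j+1},\tag{4}$$
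where $\lambda_j=\lambda$ for even $j$ and $\lambda_j=\bar\lambda$ for odd $j$.

Put $b=v_1-v_{-1}$. In the basis $(v,v_0,b)$, equations (2) and (4) give
$$\begin{aligned}
2v_{\pm2}&=(\alpha-1)v_0+\omega v\mp\bar\lambda b,\\
2v_{\pm3/2}&=\bar\omega v_0+(\beta-1)v\pm(1-\bar\lambda)b,\\
2N&=2\operatorname{Re}(\omega v\bar v_0)-p|v_0|^2-(3-\beta)|v|^2-|b|^2.
\end{aligned}\tag{5}$$
Consequently
$$\begin{aligned}
|v_{-2}|^2+|v_2|^2&=(\alpha-1)(|v_0|^2+N)+\alpha(|v|^2+|b|^2),\\
|v_{-3/2}|^2+|v_{3/2}|^2&=(\beta-1)(|v|^2+N)+\beta(|v_0|^2+|b|^2).
\end{aligned}\tag{6}$$
These formulas hold around every vertex of $v$, with $\lambda$ conjugated at odd vertices.

The stabilizer of $v$ is generated by a shift of the indices by $2$. By (5), this shift has eigenvalues $1,e^{\pm2i\theta}$. We denote its fixed point in $\overline{\mathbf H}$ by $x_v$. The form $v$ vanishes on $\overline{\mathbf H}$ only when $\theta=0$, and then only at $x_v$. Elsewhere **we normalize $v=1$**.

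Write $-\lambda=Ce^{2i\psi}$ with $|\psi|<\pi/2$, so that $\cos^2\psi=(\beta+2C-C^2)/4C$. Let
$$K=(C-1)(C+2)\cos\psi,\qquad L=(C+1)(2-C)\sin\psi,$$
$$P=2\cos\psi\cos\tfrac\theta2,\qquad Q=2\sin\psi\sin\tfrac\theta2.$$
Then $e^{i\psi}\omega=K-iL$, $\ |L|\le\frac34p|\sin\psi|$, and $P^2+Q^2=\frac12(\beta+p)=\frac d2+p$.

**Lemma 3.** *Suppose $\theta>0$. Each point of $\overline{\mathbf H}$ determines a function $E(\phi)=E(0)\cos\phi+E'(0)\sin\phi$ such that, for integers $j$, with $\pm=(-1)^j$ and $k=j+\frac12$,*
$$p\,e^{\pm i\psi}v_j=K\mp iL-E(j\theta),\qquad p\,v_k=\beta-PE(k\theta)\mp iQE'(k\theta),$$
$$|E|^2+|E'|^2=2d-2pN.$$

*Proof.* By (4), the numbers $f_j=e^{\pm i\psi}v_j$ satisfy
$$f_{j-1}+f_{j+1}=Cf_j+(C-1)\cos\psi\pm i(C+1)\sin\psi.$$
The first formula is the general solution of this recurrence. The second follows from (4), since $p+2\operatorname{Re}\omega=\beta$. For the third, complete the square in $v_0$ in (5) and use $|E'(0)|^2=p|b|^2$. ∎

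In particular $pN\le d$. For $k\notin\mathbb Z$, the Cauchy–Schwarz inequality gives $|pv_k-\beta|^2\le\beta^2-p^2$. Thus, for $k\notin\mathbb Z$,
$$v_{k-2}+v_{k+2}=(\alpha-1)v_k+\beta,\qquad 2\beta\operatorname{Re}v_k\ge p(|v_k|^2+1).\tag{7}$$
By continuity, (7) also holds for $\theta=0$.

Finally, write $E=\xi+i\eta$ and $\xi(\phi)=X\cos(\phi-\tau\theta)$ with $X\ge0$. The set $\{X=0\}$ is a real plane through $x_v$. Away from it, $\tau$ is defined modulo $2\nu$.

# Part II. Surgeries on the Whitehead link complement

## 3. Conditions and strategy of proof

We work in three ranges of parameters, each with a weight $c$.

| Range | $n$ | $m$ | $c$ |
|---|---|---|---|
| R1 | integer $\ge5$ | in $[\max(n,6),\infty]$ | $w-\frac13$ |
| R2 | $4$ | in $[8,\infty]$ | $3w-\frac72$ |
| R3 | in $[4,\infty]$ | $\infty$ | $\frac{11}2$ |

They contain all the pairs of Theorem 1. With $\varphi=\frac{1+\sqrt5}2$, we have $z\ge\varphi$ and $w\ge2$ in R1. In R2, we have $z=1$ and $w\ge1+\sqrt2$. In all three ranges,
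$$cz>w,\qquad c(3-w)\le w-\tfrac15.\tag{8}$$

Attach to each axis a Hermitian form:
$$q_u=|u|^2+N\quad\text{for $u$-axes},\qquad q_a=c|a|^2\quad\text{for $a$-axes}.$$
Around an axis $v$, put $h_k=q_{v_k}-q_v$. If two neighbours $v_k,v_l$ are disjoint, their *gap* $g\ge1$ is the number of edges between them. We consider the statement

$(*)$ *If $k<l\le k+\nu$, and $h_k\le0$ and $h_l\le0$ at a point of $\overline{\mathbf H}$, then $h_i<0$ there for some $k<i<l$.*

The three conditions are the following.

**(PF)** Every $h_k$ is positive at $x_v$. Moreover, if $\theta>0$ in one of the cases below, then $h_k\le0$ implies that $X>0$ and that $\tau$ is at distance less than $\varpi$ from $k$, modulo $2\nu$.

| Axis and range | $\varpi$ for $k\notin\mathbb Z$ | $\varpi$ for $k\in\mathbb Z$ |
|---|---|---|
| $u$, R1 | $5/2$ | $5/2$ |
| $u$, R3 | $2$ | $\min(5/2,\nu/2)$ |
| $a$, R1 | $5/2$ | $\min(4,\nu/2)$ |
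| $a$, R2 | $7/2$ | $4$ |

**(LC)** Statement $(*)$ holds for gaps $1$ and $2$.

**(GC)** Statement $(*)$ holds for gaps $g\ge3$.

From these conditions we build a manifold out of cells, one for each axis. The construction makes sense for non-integral orders, which lets us follow the topology from the Parker–Will point. It requires no knowledge of the topology of the faces.

## 4. Effective deformation: proof of Theorem 1

In this section we assume (PF), (LC) and (GC).

### 4.1. Gluing the cells

For each of the two kinds of axes, we make one of two choices of a space $B_v$ over $\overline{\mathbf H}$.

- The *closed* choice, allowed when $\nu$ is an integer, is $B_v=\overline{\mathbf H}$.
- The *open* choice is allowed when $\theta=0$, where $B_v=\overline{\mathbf H}\setminus\{x_v\}$. It is also allowed in the cases of the table, where $B_v$ is the cover of $\{X>0\}$ on which $\tau$ is real valued.

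Let $\bar G$ be the quotient of $G$ by $U^n$ if the $u$-axes are closed, and by $A^m$ if the $a$-axes are closed. The stabilizer of $v$ in $\bar G$ acts properly on $B_v$.

Let $H_k\subset B_v$ be the set where $h_k\le0$. In the open case with $\theta>0$, we also require $|\tau-k|<\nu/2$. By (PF), $H_k$ is compact and projects homeomorphically onto $\{h_k\le0\}$.

The *cell* $Y_v$ is obtained from $B_v$ by removing, for each $k$, the points of $H_k$ where $h_k<0$. Its *faces* are the sets $Y_v\cap H_k$.

If $v_k$ meets $v_l$, then $|k-l|\le2$. A point with $h_k,h_l\le0$ then has the same lift in $H_k$ as in $H_l$, because $\nu+2<2\nu$.

**Lemma 4.** *Let $\tilde x\in H_k$, and suppose that $h_i(\tilde x)\ge0$ whenever $v_i$ meets $v_k$. If $\tilde x\in H_l$, then $v_l$ meets $v_k$, with $l$ taken modulo $2\nu$ in the closed case. In particular $\tilde x\in Y_v$.*

*Proof.* Take a counterexample with $|l-k|$ minimal, so that $|l-k|\le\nu$. By $(*)$, some $i$ between $k$ and $l$ has $h_i(\tilde x)<0$. Then $\tilde x\in H_i$, and $v_i$ is disjoint from $v_k$ by hypothesis. This contradicts minimality. ∎

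Let $\tilde x$ lie on the face $Y_v\cap H_k$, over $x\in\overline{\mathbf H}$. Let $\Sigma$ consist of $v$, $v_k$, and the axes meeting both whose form equals $q_v$ at $x$. By Lemma 4, these account for all the faces through $\tilde x$. They also meet pairwise, by the same lemma, since their indices differ by at most $4\le\nu$. Hence they pass through a common vertex of the tree.

For $v'\in\Sigma\setminus\{v\}$, every axis meeting both $v$ and $v'$ has $q\ge q_v=q_{v'}$ at $x$, with equality exactly on $\Sigma$. This statement is symmetric in $v$ and $v'$. So Lemma 4, applied around $v'$, shows that $x$ lifts to the corresponding face of $Y_{v'}$, with the same set $\Sigma$.

Take one cell for each axis modulo the kernel of $G\to\bar G$, and glue corresponding faces. Call the result $\mathcal Y$. It has a $\bar G$-action and an equivariant map $\mathrm{Dev}:\mathcal Y\to\overline{\mathbf H}$.

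**Proposition 5.** *The space $\mathcal Y$ is a manifold with boundary, and $\mathrm{Dev}$ is a local homeomorphism. The action of $\bar G$ is proper, and it is free on $\partial\mathcal Y$.*

*Proof.* The class of $\tilde x$ has one point for each member of $\Sigma$. These members remain distinct modulo the kernel, since their forms are distinct. Near $x$, the cell of $v'\in\Sigma$ is given by $q_{v'}=\min_\Sigma q$. These sets glue to a neighbourhood of $x$, so $\mathrm{Dev}$ is a local homeomorphism.

The faces are compact, locally finite, and finite in number modulo $\bar G$. The gluing map is therefore proper. Hence $\mathcal Y$ is Hausdorff and the action is proper.

An element fixing a point on no face stabilizes its cell, and the stabilizer of $v$ acts freely on $\partial B_v$. An element fixing a point of a face has a lift to $G$ preserving $\Sigma$. This lift preserves the compact subtree $\bigcap\Sigma$, so it is conjugate to a power of $S$ or $T$. Nontrivial such elements fix no point of $\partial\mathbf H$. ∎

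### 4.2. Uniformization

**Proposition 6.** *Suppose that $n$ and $m$ are integers or $\infty$, and make the closed choice for each finite order. Then $\bar G\cong\Gamma_{n,m}$ is discrete, and $\mathrm{Dev}$ is a homeomorphism onto $\mathbf H\cup\Omega_{\Gamma_{n,m}}$.*

*Proof.* **Completeness.** The union of the faces is compact modulo $\bar G$. In the ball model, hyperbolic balls of small radius have uniformly small Euclidean diameter. So, for some $r>0$, every face point over $\mathbf H$ has a neighbourhood mapped homeomorphically onto its hyperbolic $2r$-ball. Any other interior point is within distance $r$ of a face, or has its $r$-ball inside its cell. The interior of $\mathcal Y$ is thus complete, and each of its components maps isometrically onto $\mathbf H$.

**Connectedness.** By (PF), $Y_v$ contains a small ball or horoball $Z_v$ centred at $x_v$. The functions $q_v/N$ glue to a continuous function on the interior. Within $Y_v$, it decreases along geodesics towards $x_v$.

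Suppose that a component contains no $Z_v$. The infimum of this function on it is then the infimum over its faces, which is attained by cocompactness. At such a point some $q_v/N$ has a local minimum, so the point is $x_v$. But $x_v$ lies on no face of $Y_v$. Hence every component contains some $Z_v$.

It remains to join $Z_u$ to $Z_a$ when the axes $u$ and $a$ meet. The $a$-axes meeting $u$ all have the same modulus at $x_u$, by Lemma 3 and continuity. By the triangle inequality for distances or Busemann functions, $a$ has the least modulus among them along the geodesic from $x_u$ to $x_a$. The same holds with $u$ and $a$ exchanged.

Along this geodesic, $q_u/q_a$ increases and takes the value $1$ at a point $x$. By Lemma 4, $x$ lies on the common face. The arc from $x_u$ to $x$ lies in $Y_u$: for neighbours of the other kind this follows from the above, and for the others the set $\{h_k\ge0\}$ is star-shaped about $x_u$. Likewise, the remaining arc lies in $Y_a$.

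**The image.** So $\mathrm{Dev}$ is injective on the interior, and hence everywhere. By Proposition 5, the representation of $\bar G$ is discrete and faithful, and $\mathrm{Dev}(\partial\mathcal Y)$ lies in the set of discontinuity $\Omega$.

Conversely, the faces are locally finite in $\mathbf H\cup\Omega$. A point of $\Omega$ on no face has a neighbourhood whose intersection with $\mathbf H$ lies in one cell. The point is not a parabolic fixed point, so it belongs to that cell. ∎

Write $M_{n,m}=\Gamma_{n,m}\backslash\Omega$. If $m<\infty$, the cells are compact, which gives convex cocompactness. It only remains to identify $M_{n,m}$.

### 4.3. The surgery coefficients

For an open choice with $\theta>0$, set
$$\zeta=\frac1X\left(\frac{\eta(\tau\theta)}p,\ \frac{\eta'(\tau\theta)}{\sqrt p}\right)\in\mathbb R^2.$$
Since $X^2+\eta^2+\eta'^2=2d$ at infinity, $(\tau,\zeta)$ is a diffeomorphism $\partial B_v\to\mathbb R^3$. The stabilizer of $v$ acts by $(\tau,\zeta)\mapsto(\tau+2,\zeta)$.

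These coordinates extend smoothly to $\theta=0$. Indeed, put $\tilde v_0=e^{i\psi}v_0$ and $\tilde b=e^{-i\psi}b$. Then $E(0)=K-iL-p\tilde v_0$ and $E'(0)=-\sqrt p\,\tilde b$. At $\theta=0$ we obtain
$$K\tau=-2\operatorname{Re}\tilde b,\qquad K\zeta=-\left(\tfrac34\sin\psi+\operatorname{Im}\tilde v_0+\tfrac\tau2\operatorname{Im}\tilde b,\ \operatorname{Im}\tilde b\right).$$
By (5), these are global coordinates on $\partial\mathbf H\setminus\{x_v\}$.

On a torus $|\zeta|=R$ in the quotient, let $\mu$ be the curve in the direction of $\tau$, and $\kappa$ the clockwise circle in $\zeta$.

Suppose that $\nu$ is an integer. Passing from the open to the closed choice adds to $\bar G\backslash\partial\mathcal Y$ the image of the circle $\{X=0\}$. A meridian of this circle is obtained by fixing the function $\eta$ and letting $\tau$ run through $[0,2\nu]$. Meanwhile $\zeta$ turns once clockwise. So this passage is the Dehn filling along $\kappa+\nu\mu$.

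Now let one order vary through its range, with the open choice for the corresponding axes. The parameter $\theta$ runs over a compact interval. By (PF), the sets $H_k$ form a compact family, so for large $R$ all faces at infinity lie in $|\zeta|<R$.

Remove $\{|\zeta|>R\}$ from each open cell. The gluing of Section 4.1 works verbatim with the parameter added as a coordinate. It makes the truncated manifolds $\bar G\backslash\partial\mathcal Y$ into the fibres of a proper submersion, which is a product along the boundary. By Ehresmann's theorem, these fibres are all diffeomorphic, with their curves $\kappa$ and $\mu$.

We apply this twice. In R3, with both choices open, it shows that $M_{n,\infty}$ is a filling of $M_{\infty,\infty}$. In R1 or R2, with the $u$-axes closed, it shows that $M_{n,m}$ is a filling of $M_{n,\infty}$. The coordinates do not depend on $c$. Hence $M_{n,m}$ is the filling of $M_{\infty,\infty}$ along $\kappa_1+n\mu_1$ and $\kappa_2+m\mu_2$.

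To identify these curves, we use two published results.

1. The manifold $M_{\infty,\infty}$ is $W$ [PW]. For a suitable orientation of $\mathfrak l_i$, the holonomy kills $\mathfrak l_i-3\mathfrak m_i$ [A2, §4].
2. The manifold $M_{4,\infty}$ is the figure eight knot complement [DF].

The holonomy of $\kappa_i$ is trivial, and that of $\mu_i$ has infinite order. After reversing both curves if necessary, we therefore have $\kappa_i=\mathfrak l_i-3\mathfrak m_i$ and $\mu_i=\pm\mathfrak m_i+j\kappa_i$ for some integer $j$.

Filling only along $\kappa_1+4\mu_1$ gives the figure eight knot complement. The same holds for the second cusp: at $z=w=3$, the substitution (3) followed by complex conjugation exchanges the cusps, and acts by $(\tau,\zeta)\mapsto(\tau,-\zeta)$.

The homology of this filling has no torsion, so the coefficient $-3\pm4-12j$ of $\mathfrak m_i$ has modulus $1$. This forces $\mu_i=\mathfrak m_i$. In particular, the orientation of $\mathfrak l_i$ is the one fixed in the introduction, and
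$$M_{n,m}=W(n-3,m-3).$$
This proves Theorem 1, subject to the three conditions. ∎

# Part III. Proof of the conditions

## 5. Position of the faces (PF)

If $\theta=0$, then $q_v(x_v)=0$, while no $v_k$ vanishes at $x_v$, by (4). For a $u$-axis in R2, Lemma 3 gives $h_k(x_v)=w^2/4-1$ or $(c-w)/2$, and both are positive. In the other cases, positivity at $x_v$ follows from the table, which we now prove.

Suppose that $h_k\le0$ but the conclusion fails. Then $\xi(k\theta)\le X\chi$, where $\chi=\cos(\varpi\theta)\ge0$.

**Neighbours of the same kind.** Since $\operatorname{Re}v_k\le1$, Lemma 3 gives
$$d\le PX\chi+|Q\eta'|\le\sqrt{2d(P^2\chi^2+Q^2)}.$$
As $P^2+Q^2=\frac d2+p$, this implies $P^2\sin^2(\varpi\theta)\le p$. Equivalently,
$$F(C):=\frac{\beta+2C-C^2}{C}\cdot\frac{\sin^2(\varpi\theta)}{\sin^2(\theta/2)}\le16.$$
For $\varpi=2,\frac52,\frac72$, the last factor is respectively
$$C^2(C+2),\qquad (C^2+C-1)^2,\qquad (C^3+C^2-2C-1)^2.$$
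Each polynomial has only real roots, all less than $\sqrt2$, including a root $C_0\ge0$. Since $(C-C_0)/C$ is concave, $F$ is log-concave on $[\sqrt2,2]$. It therefore suffices to evaluate $F$ at the endpoints, for the least value of $\beta$.

| Case | Least $\beta$ | Range of $C$ | Lower bounds for $F$ at the endpoints |
|---|---|---|---|
| $u$, R1 | $2$ | $[\varphi,2]$ | $16.9$, $25$ |
| $u$, R3 | $3$ | $[\sqrt2,2]$ | $18.4$, $24$ |
| $a$, R1 | $\varphi$ | $[\sqrt3,2]$ | $16.7$, $20.2$ |
| $a$, R2 | $1$ | $[2\cos\frac\pi8,2]$ | $17.5$, $24.5$ |

Each case contradicts $F\le16$.

**Integer neighbours of an $a$-axis.** Here $|v_k|^2\le c$, so $K-X\chi\le p\sqrt c$.

Recall that $K^2\ge|\omega|^2-\frac9{16}p^2$. Since $p\le3-\beta$, the first expression for $|\omega|^2$ gives $K^2\ge2d\ge X^2$. The second gives $K^2>\frac95$, both in R1, where $p\le1$ and $\beta\ge\varphi$, and in R2, where $p\le2-\sqrt2$.

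If $\nu\le8$, then $\chi=0$. But (8) gives $cp^2\le p(\frac{14}5-p)\le\frac95$, a contradiction.

If $\nu\ge8$, then $1-\chi=p(w+1)/2$, so
$$\tfrac9{20}(w+1)^2\le c\le3w-\tfrac72.$$
This inequality has no real solution.

**Integer neighbours of a $u$-axis.** Here $c|v_k|^2\le1+N$, so Lemma 3 gives
$$c\,(K-\xi(k\theta))^2+\tfrac p2X^2\le pw.$$
Since $K\le|K-\xi(k\theta)|+X\chi$, the Cauchy–Schwarz inequality yields
$$K^2\le pw/c+2w\chi^2.$$

Suppose $n\ge5$. As $K^2=2w-p(w-1)-L^2$, we get
$$\frac{2w\sin^2(5\theta/2)}p\le w-1+\frac wc+\frac{L^2}p.$$
The ratio $\sin(5\theta/2)/\sin\theta$ decreases with $\theta$, so the left side exceeds $1.44\,w$. On the right, $w/c\le1.2$. Also $\sin^2\psi\le\frac34$, so $L^2/p\le\frac{27}{64}p<0.6$. This contradicts $w\ge2$.

Suppose $n<5$, so that we are in R3 and $\chi=0$. Then $(C-1)^2(C+2)^2\ge2$ and $\cos^2\psi>0.55$. Hence $K^2>1.1>\frac{12}{11}\ge pw/c$, again a contradiction. This proves (PF). ∎

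## 6. Local combinatorics (LC)

### 6.1. Crossing an edge

**Lemma 7.** *Let $q_0=\min(q_{u_1},q_{u_2},q_{a_1},q_{a_2})$. If $\min(q_{u_3},q_{a_3})\le q_0$ at a point of $\overline{\mathbf H}$, then $|u_3|<|u_3'|$ and $|a_3|<|a_3'|$ there. The same holds with primed and unprimed forms exchanged.*

*Proof.* By (2), both $|u_3'|^2-|u_3|^2$ and $|a_3'|^2-|a_3|^2$ are positive multiples of $|o'|^2-|o|^2$. So it suffices to prove
$$\max(q_{a_3},q_{a_3'})>q_0\qquad\text{and}\qquad\max(q_{u_3},q_{u_3'})>q_0.$$

**The first inequality.** By (2),
$$\tfrac12(q_{a_3}+q_{a_3'}-q_{u_1}-q_{u_2})\ge(cz-1)|s|^2+c(z-2)|t|^2-(c+1)N_0.$$
The form on the right has a positive coefficient of $|s|^2$. Its determinant is
$$z^2c^2-(3w-5)c-(3w+z-3),$$
which increases with $z$. In R1, its value at $z=\varphi$ is $c-(2-\varphi)(c^2-1)$, which is positive for $\frac53\le c\le\frac83$. In R2 and R3, its value at $z=1$ is $(c-3)/2>0$. The form is thus positive definite, and $(s,t)\ne0$ on $\overline{\mathbf H}$.

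**The second inequality.** Suppose that it fails. As $N\ge0$, we have $t\ne0$. Take $t=1$, and write $s=s_1+ir$ and $\epsilon=\epsilon_1+i\epsilon_2$. Let
$$N_1=-(3-\delta)r^2+4yr-(3+\delta).$$
Since $3-\delta=d+2(3-w)$, we have $r>0$ and
$$2|\epsilon|^2\le N_1\le\frac{2d}{3-\delta}\le2.\tag{9}$$
By (2),
$$\max(q_{u_3},q_{u_3'})=w+(w-2)|s|^2+2w|s_1|-2|\epsilon|^2.$$
We compare this with $q_0$, using
$$\min_{i=1,2}|u_i|^2\le|s|^2+|\epsilon|^2-2r|\epsilon_2|+2|s_1|,\qquad \min_{i=1,2}|a_i|^2=1+|\epsilon|^2-2|\epsilon_1|.$$
Dropping the nonnegative terms in $s_1$, we obtain
$$w-(3-w)r^2-N_1\le|\epsilon|^2-2r|\epsilon_2|,\tag{10}$$
$$w+(w-2)r^2-c\le(c+2)|\epsilon|^2-2c|\epsilon_1|.\tag{11}$$
From (9) and (10),
$$4r|\epsilon_2|\le12yr-(3+3z-w)r^2-(9+5w-3z).$$
The product of the two brackets is $36y^2-4w(3-w)$. The arithmetic-geometric mean inequality gives
$$|\epsilon_2|\le3y-\sqrt{9y^2-w(3-w)}\le\frac{w(3-w)}{2\sqrt{9y^2-w(3-w)}}.\tag{12}$$

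*Range R1.* Here $4y^2=4z+3+\delta(2-\delta)\ge10$ and $w(3-w)\le2$. So (12) gives $|\epsilon_2|<\frac29$.

Also $|\epsilon_1|\le2c/(c+2)$. This is clear if $c\ge2$. If $c<2$, then $w<\frac73$, and (9) gives $|\epsilon|^2\le\frac59$, which suffices because $c\ge\frac53$.

Now (11) gives $\frac13\le(c+2)\epsilon_2^2\le\frac{14}3\cdot\frac4{81}$, which is false.

*Range R2.* Here $w=d+2$ and $4y^2=8-d^2$, with $\sqrt2-1\le d\le1$. Thus $w(3-w)\le\sqrt2$ and
$$9y^2-w(3-w)=16+d-\tfrac54d^2\ge15.75.$$
So (12) gives $|\epsilon_2|<0.18$. Moreover $r\ge1$, since the quadratic $r^2-1-N_1$ has discriminant $-4$.

Adding $\frac34$ of (10) to (11) gives
$$\left(d+\tfrac34\right)r^2-3yr+4-\tfrac d2\le\left(c+\tfrac{11}4\right)|\epsilon|^2-2c|\epsilon_1|-\tfrac32r|\epsilon_2|.$$
The right side is at most $0$, because $\frac{11}4\le c\le\frac{11}2$. The left side is positive, because its discriminant $6-\frac{29}2d-\frac14d^2$ is negative.

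*Range R3.* Here (9) and (10) force $|\epsilon_1|=1$ and $\epsilon_2=0$. Then (11) reads $r^2\le-1$. ∎

### 6.2. Crossing a vertex

In the rest of the article, we work at a point where $v\ne0$.

**Lemma 8.** *For every $k\in\frac12\mathbb Z$, we have $h_{k-2}+h_{k+2}>(\alpha-1)h_k$.*

*Proof.* For $k\notin\mathbb Z$, (7) gives
$$|v_{k-2}+v_{k+2}|^2\ge2(\alpha-1)|v_k|^2+(\alpha-1)p+\beta^2.\tag{13}$$
Hence $h_{k-2}+h_{k+2}-(\alpha-1)h_k\ge\frac12(\beta^2-p^2)>0$.

For $k\in\mathbb Z$, use (6) and $pN\le d$. The same difference is at least $cz-w$ for a $u$-axis, and at least $w-c(3-w)$ for an $a$-axis. Both are positive by (8). ∎

**Lemma 9.** *Suppose $h_{\pm3/2}\le0\le h_0$. Then $h_{\mp2}>0$. Unless $v$ is a $u$-axis and $n=4$, we even have $h_{\mp2}>h_0$.*

*Proof.* Exchanging the roles of $v$ and $v_0$ exchanges the pairs $\{v_{\pm2}\}$ and $\{v_{\pm3/2}\}$. So we may compute around the $u$-axis of the two, which we call $v$. Changing the sign of $b$ reverses the indices, so it is enough to consider $v_{-2}$ and $v_{3/2}$.

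**Case $n>4$.** We prove that $|v_{-2}|^2+|v_{3/2}|^2>|v_0|^2+|v|^2$, which gives the lemma for both axes. By (5) and (6), twice the difference equals
$$d(|v_0|^2+|v|^2)+(d+1)N+(d+3)|b|^2-\operatorname{Re}(\bar bZ),$$
where $Z=(2+\delta\rho)v_0+(2-\delta+\delta\rho)v$. The squared moduli of these two coefficients add up to $8+\delta^2(d+1)$. So it suffices that
$$4d(d+3)>8+\delta^2(d+1).$$
In R1, we have $0\le\delta\le d$, and $3d^2+12d-8-d^3$ is positive on $[\varphi-1,3]$. In R3, we have $d=z$ and $\delta=3-z$. There is equality at $z=1$, and the difference increases on $[1,3]$.

**Case $n=4$.** We prove that $q_{v_{-2}}\le q_v$ and $|v_{3/2}|\le|v|$ are incompatible. This gives the first assertion for $v$, and both assertions for $v_0$.

Normalize $v=1$, and define $f$ by $2v_0=-\bar\rho(1-f)$. Then (5) becomes
$$2|v_{-2}|^2=|1-b|^2,\qquad 2v_{3/2}=w-f+(1-\bar\rho)b,\qquad 2N=d-|b|^2-|f|^2.$$
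Since $c>3.7$, the two inequalities would give
$$8|1-b|^2\le\tfrac{13}3(1+N),\qquad |w+(1-\bar\rho)b|^2\le(2+|f|)^2\le5+5|f|^2.$$
Adding them, and using $N\ge0$,
$$|w+(1-\bar\rho)b|^2+5|b|^2+8|1-b|^2\le5w-\tfrac23.$$
The minimum of the left side over $b\in\mathbb C$ is $(21w^2+8w+48)/(w+14)$. Hence $12w^2-46w+43\le0$, which is false for $w\ge2.4$. ∎

### 6.3. Proof of (LC)

Suppose that $h_k,h_l\le0$ and that all intermediate $h_i$ are nonnegative. By (PF), $v\ne0$ at this point.

If $g=1$, apply Lemma 7 from both ends of the separating edge. The two conclusions contradict each other.

If $g=2$, centre the indices at the middle vertex. Lemma 8 excludes $(k,l)=(-2,2)$. The same lemma around $v_0$ excludes $(-\frac32,\frac32)$; it applies because $q_{v_0}\ge q_v>0$. Lemma 9 excludes the two mixed pairs. ∎

## 7. Global combinatorics (GC)

We need one more estimate, for integer indices of opposite parity. It does not involve $c$.

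**Lemma 10.** *Suppose $6\le\nu<\infty$ and $d(C^2+C-1)\ge\frac74$. Let $k,l$ be integers with $l-k$ odd and $5\le l-k\le\nu$. Put $\gamma=(l-k)\theta/2$ and $\varrho=\cos\gamma/\cos(\gamma-2\theta)\in[0,1)$. Then*
$$|v_k|^2+|v_l|^2\ge\varrho\,(|v_{k+2}|^2+|v_{l-2}|^2)+\frac{2(1-\varrho)}p\left(\alpha-\tfrac15\right).$$

*Proof.* Evaluate $E$ and $E'$ at $(k+l)\theta/2$. By Lemma 3, $\frac{p^2}2(|v_k|^2+|v_l|^2)=J(\gamma)$, where
$$J(\gamma)=|K-E\cos\gamma|^2+|E'\sin\gamma\pm iL|^2.$$
The pair $(k+2,l-2)$ gives $J(\gamma-2\theta)$, with the same sign.

Put $\sigma=\sin^2(\gamma-\theta)$ and $\Pi=\cos\gamma\cos(\gamma-2\theta)=\cos^2\theta-\sigma$. Expanding, and then using $|E|^2\le2d-|E'|^2$,
$$\begin{aligned}
\frac{J(\gamma)-\varrho J(\gamma-2\theta)}{1-\varrho}
&=|\omega|^2-\Pi|E|^2+(1+\Pi)|E'|^2\pm\frac{2L\cos\theta}{\sqrt\sigma}\,\eta'\\
&\ge|\omega|^2-2d\,\Pi-\frac{L^2\cos^2\theta}{\sigma(1+2\Pi)}.
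\end{aligned}$$
We have $\sigma\in[\sin^2\frac{3\theta}2,\cos^2\theta]$, and this interval contains $\frac12$. The function $\sigma(1+2\Pi)$ is concave in $\sigma$, with the same value at $\frac12$ and at $\cos^2\theta$. So the bound is least at the left endpoint, where it equals
$$\alpha p-\frac{2-C}2\left(\frac{C^2+2C-\beta}{C^2+C-3}-d(C^2+C-1)\right).$$
For $C\ge\sqrt3$ and $\beta\ge1$, the fraction inside the bracket is less than $3.16$. The bracket is therefore less than $1.41$. As $2-C=p/(2+C)$, the bound is at least $(\alpha-\frac15)p$. ∎

We now prove (GC). Suppose that $g\ge3$, that $h_k,h_l\le0$, and that all intermediate $h_i$ are nonnegative. In the cases of the table in (PF), $l-k$ is less than the sum of the two values of $\varpi$.

**First case: $l-k$ is an even integer.** Multiply the inequality of Lemma 8 at $i$ by $\sin((l-i)\theta)$, and sum over $i=k+2,k+4,\dots,l-2$. Since $\alpha-1=2\cos2\theta$, we get
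$$\sin((l-k-2)\theta)\,h_k+\sin(2\theta)\,h_l>\sin((l-k)\theta)\,h_{k+2}\ge0.$$
This is impossible. For $\theta=0$, use the weights $l-i$ instead.

When $\nu=4$, this is the only case, so we now assume $\nu>4$.

**Second case: $k,l\in\mathbb Z$ and $l-k\ge5$ is odd.** For a $u$-axis with $\theta>0$, this is excluded by (PF).

For an $a$-axis with $\theta>0$, the quantity $d(C^2+C-1)$ exceeds $2.3$ in R1 and $1.76$ in R2. Lemma 10 and (8) then give $h_k+h_l>\varrho(h_{k+2}+h_{l-2})\ge0$, a contradiction.

For $\theta=0$, let $\theta\to0$ in Lemma 10 with $\beta$ fixed. Then $\varrho\to1$ and $(1-\varrho)/p\to(l-k-2)/4$. Thus $h_k+h_l>h_{k+2}+h_{l-2}\ge0$ for either kind of axis.

**Third case: $k,l\notin\mathbb Z$ and $l-k\ge5$ is odd.** By Lemma 9, the sequence
$$h_{k+3/2},\ h_{k+7/2},\ \dots,\ h_{l-3/2}$$
increases at its first step and decreases at its last. This is impossible if $l-k=5$, since there is only one step. It is impossible if $\theta=0$, since the sequence is then convex by Lemma 8. If $\theta>0$ and $l-k\ge7$, we apply (PF).

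**Fourth case: exactly one index is an integer.** After shifting and possibly reversing the indices, $k=\frac12$ and $l=g+2$.

- If $g$ is even, Lemma 9 gives $h_4>h_2\ge0$. Consider the sequence $h_2,h_4,\dots,h_l$.
- If $g$ is odd, Lemma 7 at the last edge of the gap gives $h_{l-5/2}>h_{l-1/2}\ge0$. Consider the sequence $h_{l-1/2},h_{l-5/2},\dots,h_k$.

By Lemma 8, the last term of this sequence is positive if $\theta=0$. It is also positive if $g\le4$ and $\alpha\ge2$. Both are contradictions.

When $\theta>0$, (PF) bounds $l-k=g+\frac32$. For $u$-axes it gives $g\le3$ in R1 and $g\le2$ in R3. For $a$-axes it gives $g\le4$ in R1 and $g\le5$ in R2. Two possibilities remain.

*A $u$-axis, with $n=5$ and $g=3$.* Put $r=|v_{5/2}|$. We have $|v_{9/2}|<r$ and $|v_{1/2}|\le1$. With $\alpha=\varphi$, inequality (13) gives
$$(2\varphi-3)r^2-2r+w^2<(2-\varphi)^2,\qquad\text{so}\qquad 0.23\,r^2-2r+w^2<0.15.$$
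If $r\le\frac52$, this contradicts $w\ge2$. If $r\ge\frac52$, it contradicts the bound $w^2\ge\frac{p^2}4(r^2+2)>0.47(r^2+2)$, which follows from (7).

*An $a$-axis in R2, with $g=5$.* Put $r=|v_{9/2}|$. We have $|v_{13/2}|<r$ and $|v_{1/2}|\le1$. Here $\alpha=w$, $\beta=1$ and $d+p=1$, so (7) gives
$$(w-1)v_{13/2}+v_{1/2}=w(d\,v_{9/2}+1),\qquad |d\,v_{9/2}+1|^2\ge dr^2+1.$$
By the Cauchy–Schwarz inequality,
$$w^2(dr^2+1)<((w-1)r+1)^2\le\left(\frac{(w-1)^2}d+1\right)(dr^2+1).$$
Since $d=w-2$, this simplifies to $w^2-2w-1<0$. That contradicts $w\ge1+\sqrt2$.

This proves (GC), and completes the proof of Theorem 1. ∎
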